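# Complete spectroscopy of a trapped Bose-Einstein condensate from finite resolution fluctuation measurements

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask what the atom number fluctuations in finite-sized cells determine about a trapped Bose-Einstein condensate (BEC). Experiments convert such data into excitation energies by assuming thermal equilibrium at a known temperature. We prove, within Bogoliubov theory, that in a trap this assumption can be dropped. The mean density and the density covariance of a stationary state determine the pair interaction, the trap, and the energy, shape and occupation of every quasiparticle. The interaction is the unique solution of a linear equation. The state need only satisfy a non-resonance condition, which holds for all thermal states and for generic non-thermal ones. No symmetry is required, and uniqueness persists at any nonzero optical bandwidth. The corresponding statement is false for a uniform gas. For finite families of interactions, such as contact plus dipolar, we also bound the error of the reconstruction.

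## I. Introduction

*In situ* images of a quantum gas count atoms in cells whose size is set by the optics [1]. The fluctuations of these counts are sensitive to the excitations, and in particular to the rotons of a dipolar condensate [2,3]. Bisset, Ticknor and Blakie [4] calculated them for a cylindrically symmetric trap, given the interaction and the temperature. They also showed that washer-shaped cells with an azimuthal weight select the quasiparticles of one angular momentum projection.

Later experiments have addressed the inverse problem. Principal component analysis of images displays the dominant modes [5–7], and roton energies have been obtained from the thermal Feynman relation [6,8]. The latter step needs a temperature, which was assumed in Ref. [6] and inferred from the high-wavevector structure factor in Ref. [8]. It also needs the gas to have thermalized after a parameter ramp. The underlying difficulty is that a large fluctuation can come either from a soft mode or from a highly occupied one.

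In this paper we show that the inhomogeneity of a trapped condensate removes this ambiguity. We construct weighted cells that each select a single quasiparticle, in a trap of any shape. We then prove that the fluctuations fix the interaction, and with it the absolute energies and occupations, when the interaction, the trap and the state are all unknown.

Several ingredients are borrowed. At zero temperature our eigenvalue problem for the cells is the generalized Feynman equation for inhomogeneous helium [9]. Using stationarity as a linear constraint on a Hamiltonian is the idea of Hamiltonian learning [10–12], which has been extended to field theories [13]. Those stationarity constraints generally involve noncommuting observables, and for lattice models they leave an overall energy scale free. The tomographic step in Sec. III C follows cryo-electron microscopy [14]. What is new here, to our knowledge, is a constraint that closes on density measurements alone, together with a proof that it has exactly one solution, including the scale.

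Section II sets out the formalism and derives the constraint. Section III contains the results and Sec. IV concludes. The rigidity property on which uniqueness rests is proved in the Appendix.

## II. Formalism

### A. Condensate and quasiparticles

We set $\hbar$ and the atomic mass to one and work in $d\le3$ dimensions. A quasi-two-dimensional (quasi-2D) gas is the case $d=2$. The $L^2$ inner product is written $\langle\cdot,\cdot\rangle$.

We call an interaction $U$ *admissible* if its Fourier transform $\tilde U(\mathbf k)$ is real, even and bounded. No sign, range or isotropy is assumed. Examples are the contact plus dipolar interaction $\tilde U=g+g_{\rm dd}(3\cos^2\theta_{\mathbf k}-1)$ and its quasi-2D reductions.

The trap is any smooth potential with

$$V(\mathbf x)=\tfrac12|\nabla\Phi(\mathbf x)|^2\,[1+o(1)],\qquad |\mathbf x|\to\infty, \tag{1}$$

where $\Phi$ is positive and smooth away from the origin, and homogeneous of degree $s>1$. This includes all harmonic traps, for which $\Phi=\frac12\sum_i\omega_ix_i^2$, and all radial power laws. The potential is arbitrary in any bounded region, so it may form a ring or a box with steep smooth walls.

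The condensate $\psi_0$ is a smooth, positive, square-integrable solution of the Gross-Pitaevskii equation

$$L\psi_0=0,\qquad L=-\tfrac12\nabla^2+V+U*n-\mu, \tag{2}$$

where $n=\psi_0^2$ and the mean field $U*n$ is taken to be bounded. To Bogoliubov order $n$ is the mean density. The operator $L$ is essentially self-adjoint on $C_c^\infty$ and has discrete spectrum [15]. Its ground state is $\psi_0$, so it is strictly positive on $\mathcal H=\psi_0^\perp$. Appendix 1 shows that $\psi_0$ decays faster than any exponential.

The exchange operator $Xf=\psi_0\,U*(\psi_0f)$ is bounded. Let $M$ be $L+2X$ projected onto $\mathcal H$. We assume that the condensate is stable, meaning that the lowest eigenvalue $\lambda_0$ of $M$ is positive. In terms of $f_j=u_j-v_j$ and $h_j=u_j+v_j$, the number-conserving Bogoliubov-de Gennes equations [16] are

$$Lh_j=\epsilon_jf_j,\qquad Mf_j=\epsilon_jh_j,\qquad\langle h_j,f_k\rangle=\delta_{jk}. \tag{3}$$

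We will need the completeness of these modes. Let $E=(L^{1/2}ML^{1/2})^{1/2}$ on $\mathcal H$, with real orthonormal eigenfunctions $e_j$ and eigenvalues $\epsilon_j\to\infty$. Then

$$f_j=\epsilon_j^{-1/2}L^{1/2}e_j,\qquad h_j=\epsilon_j^{1/2}L^{-1/2}e_j .$$

Stability and the boundedness of $X$ place $M$ between two positive multiples of $L$. The same is true of $E$, because the square root is operator monotone. Hence $L^{1/2}E^{-1/2}$, which maps $e_j$ to $f_j$, is bounded with a bounded inverse. Every $\varphi\in\mathcal H$ therefore has a norm-convergent expansion $\varphi=\sum_j\langle h_j,\varphi\rangle f_j$.

### B. Number fluctuations within weighted cells

A cell with weight $w(\mathbf x)$ measures $\hat N_w=\int w\,\hat n$. Cylinders, weighted washers and pixels blurred by the optics are all of this form. The density fluctuation is

$$\delta\hat n=\sum_j\delta n_j\,(\hat\alpha_j+\hat\alpha_j^\dagger),\qquad\delta n_j=\psi_0f_j .$$

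We call a state *stationary* if $\langle\hat\alpha_j\rangle=\langle\hat\alpha_j\hat\alpha_k\rangle=0$, and $\langle\hat\alpha_j^\dagger\hat\alpha_k\rangle=0$ whenever $\epsilon_j\ne\epsilon_k$. Averaging the Bogoliubov evolution over a long random hold time produces such a state. Within each degenerate level we choose real modes with $\mathrm{Re}\langle\hat\alpha_j^\dagger\hat\alpha_k\rangle=\bar n_j\delta_{jk}$, and we assume the $\bar n_j$ are bounded.

With $\nu_j=2\bar n_j+1$, the covariance of two cells is

$$C(w,w')=\sum_j\nu_j\langle w,\delta n_j\rangle\langle w',\delta n_j\rangle=\langle\psi_0w,\Gamma\psi_0w'\rangle, \tag{4}$$

where $\Gamma=\sum_j\nu_j|f_j\rangle\langle f_j|$ is a bounded operator. For a sharp cell in a thermal state, $C(w,w)$ is the variance computed in Ref. [4].

We call the state *non-resonant* if

$$\nu_j/\epsilon_j\ne\nu_k/\epsilon_k\quad\text{whenever}\quad\epsilon_j\ne\epsilon_k. \tag{5}$$

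This holds if the occupations do not increase with energy, and thus in equilibrium at every temperature, including zero. For general occupations it excludes only countably many linear relations.

#### 1. Uniform system

In a uniform gas the covariance is equivalent to the structure factor

$$S(\mathbf k)=\nu_{\mathbf k}\frac{\epsilon_0(k)}{\epsilon(\mathbf k)},\qquad \epsilon^2=\epsilon_0^2+2n\epsilon_0\tilde U,\qquad\epsilon_0=\frac{k^2}{2}. \tag{6}$$

Replace $\tilde U$ by any admissible $\tilde U'\ge\tilde U$, with dispersion $\epsilon'\ge\epsilon$, and replace $\nu_{\mathbf k}$ by $\nu_{\mathbf k}\epsilon'/\epsilon\ge1$. This leaves $S$ unchanged. In particular $\tilde U'$ can be a positive constant. A contact gas with suitable occupations therefore reproduces any roton peak exactly.

#### 2. Trapped system

Two further objects depend only on the mean density:

$$\mathcal Lw=-\frac1{2n}\nabla\cdot(n\nabla w),\qquad F(w,w')=\frac12\int n\,\nabla w\cdot\nabla w'. \tag{7}$$

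Equation (2) gives $L\psi_0w=\psi_0\mathcal Lw$. Inserting the basis $e_j$ yields the $f$-sum rule

$$F(w,w')=\langle\psi_0w,L\psi_0w'\rangle=\sum_j\epsilon_j\langle w,\delta n_j\rangle\langle w',\delta n_j\rangle. \tag{8}$$

For $w\in C_c^\infty$ define

$$\mathcal D_Uw=\mathcal L^2w+2\,U*(n\mathcal Lw)=\psi_0^{-1}(L+2X)L\psi_0w. \tag{9}$$

Since $L\psi_0w\in\mathcal H$, Eq. (3) gives

$$\langle\mathcal D_Uw,\delta n_j\rangle=\langle L\psi_0w,Mf_j\rangle=\epsilon_j^2\langle w,\delta n_j\rangle .$$

Substituting this into Eq. (4), we find that every stationary state obeys

$$C(\mathcal D_Uw,w')=C(w,\mathcal D_Uw')\qquad\text{for all }w,w'\in C_c^\infty. \tag{10}$$

Equation (10) contains neither the trap nor the occupations. Given the measured $n$ and $C$, it is a linear equation for $U$. Its inhomogeneous term comes from the quantum pressure $\mathcal L^2$, which supplies the absolute energy scale. In a uniform gas every $U$ satisfies it.

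## III. Results

### A. Cells that select one quasiparticle

**Result 1.** *The weight $\theta_j=h_j/\psi_0$ couples to quasiparticle $j$ and to no other. These weights solve*

$$C(\theta,w)=r\,F(\theta,w)\quad\text{for all }w, \tag{11}$$

*with $r_j=\nu_j/\epsilon_j$. In a non-resonant state, every nonconstant solution is, up to an additive constant, a combination of the $\theta_j$ of a single energy.*

Here the weights range over those with $\psi_0w$ in the form domain of $L$. By Eq. (3), $\langle\theta_j,\delta n_k\rangle=\delta_{jk}$, so Eqs. (4) and (8) show that $\theta_j$ solves Eq. (11). Conversely, setting $w=\theta_k$ in Eq. (11) gives $(\nu_k-r\epsilon_k)\langle\theta,\delta n_k\rangle=0$. Condition (5) and completeness finish the proof.

For a finite set of smooth cells, Eq. (11) is a matrix eigenvalue problem. By the min-max principle its eigenvalues approach the $r_j$ from below as the set is completed. With cylindrical symmetry it splits into blocks of fixed angular momentum projection, which are the sectors selected by the washers of Ref. [4]. Solving each block separates the modes within a sector. Without that symmetry the procedure is unchanged.

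Normalize the solutions as $\vartheta_j=\theta_j/\sqrt{\epsilon_j}$, so that $F(\vartheta_j,\vartheta_k)=\delta_{jk}$. The mode shapes

$$d_j=n\mathcal L\vartheta_j=\sqrt{\epsilon_j}\,\delta n_j$$

are then known from the data. The relation $\langle f_j,Mf_k\rangle=\epsilon_j\delta_{jk}$ becomes

$$F(d_j/n,\,d_k/n)+2\langle d_j,U*d_k\rangle=\epsilon_j^2\,\delta_{jk}. \tag{12}$$

The off-diagonal entries constrain $U$. Once $U$ is known, the diagonal entries give the energies.

### B. Interaction, spectrum and occupations

The constraints are sufficient because of the following property of trapped condensates, which is proved in the Appendix.

**Rigidity.** *If $G$ is admissible and $\langle\delta n_j,G*\delta n_k\rangle=0$ whenever $\epsilon_j\ne\epsilon_k$, then $G=0$.*

This leads to our main result.

**Result 2.** *In a non-resonant stationary state, the true interaction is the only admissible solution of Eq. (10). Hence $n$ and $C$ determine $U$, $V-\mu$, and the energy, shape and occupation of every quasiparticle.*

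Let $G$ be the difference of two solutions, and define the bounded symmetric operator $Yf=\psi_0\,G*(\psi_0f)$. Subtracting the two versions of Eq. (10) gives

$$\langle YL\varphi,\Gamma\varphi'\rangle=\langle\Gamma\varphi,YL\varphi'\rangle \tag{13}$$

for $\varphi=\psi_0w$ and $\varphi'=\psi_0w'$ in $C_c^\infty$. As $C_c^\infty$ is a core for $L$, Eq. (13) extends to the domain of $L$.

We may therefore take $\varphi=h_j$ and $\varphi'=h_k$. Using $Lh_j=\epsilon_jf_j$ and $\Gamma h_k=\nu_kf_k$, we obtain

$$(\epsilon_j\nu_k-\epsilon_k\nu_j)\,\langle\delta n_j,G*\delta n_k\rangle=0 .$$

By condition (5) and rigidity, $G=0$. The remaining quantities follow from Eq. (12) and from

$$V-\mu=\frac{\nabla^2\psi_0}{2\psi_0}-U*n,\qquad\bar n_j=\frac{r_j\epsilon_j-1}{2}. \tag{14}$$

The shapes are fixed up to signs and rotations among modes of equal energy and occupation. This completes the proof.

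We note three consequences.

(i) The mimicry of Sec. II B 1 cannot occur in a trap. No contact condensate, in any trap of the class (1) and any stationary state, has the same $n$ and $C$ as a non-resonant dipolar one. The mean density alone cannot decide this, because Eq. (14) supplies a trap for each candidate interaction.

(ii) The energies do not depend on the calibration of atom number. A gain error $\gamma$ sends $n\to\gamma n$ and $C\to\gamma^2C$. The solution of Eq. (10) becomes $U/\gamma$, which leaves $\mathcal D_U$ and its eigenvalues $\epsilon_j^2$ unchanged.

(iii) The principal components of $C$ never coincide exactly with the full set of modes. If each $\delta n_k$ were an eigenfunction of the covariance kernel, testing with $\theta_j$ would give $\langle\delta n_j,\delta n_k\rangle=0$ for $j\ne k$. Rigidity with $G=\delta(\mathbf x)$ forbids this. The two sets can still be close, as in the hydrodynamic regime [5].

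### C. Finite resolution and column imaging

Suppose that the optical transfer function is known and nonzero for $k<k_c$, and that the detector noise covariance has been subtracted. For $d=3$ each image is also integrated along the line of sight.

**Result 3.** *For any $k_c>0$, the mean and covariance of the images determine $n$ and $C$, and hence, in a non-resonant state, everything listed in Result 2. For $d\le2$ one view suffices. For $d=3$ any open set of viewing directions suffices, with a single view taken of each cloud.*

The faster-than-exponential decay of $\psi_0$ makes $\psi_0e^{-i\mathbf k\cdot\mathbf x}$ an entire $L^2$-valued function of $\mathbf k$. Since $\Gamma$ is bounded, the Fourier transforms $\tilde n(\mathbf k)$ and $\tilde C(\mathbf k,\mathbf k')$ are entire. It is thus enough to know them on nonempty open sets of real arguments.

For $d\le2$ the images provide all $k,k'<k_c$. For $d=3$ a view along $\mathbf u$ provides those wavevectors that are also perpendicular to $\mathbf u$. A noncollinear pair is therefore measured by the view along $\mathbf k\times\mathbf k'$ [14]. As $\mathbf u$ ranges over an open set, these pairs fill an open subset of $\mathbb R^6$, and the individual wavevectors fill an open subset of $\mathbb R^3$. This proves the result.

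For a cylindrically symmetric system any interval of tilt angles is enough. Result 3 concerns exact data, and analytic continuation far beyond $k_c$ is unstable. The next two subsections give inversions that use only resolved wavevectors.

### D. Application to contact and dipolar interactions

Let $U=\sum_{l=1}^Pg_lU_l$, where the $U_l$ are known, admissible and linearly independent. The system of Ref. [4] has $P=2$, with unknowns $g$ and $g_{\rm dd}$.

By rigidity, the vectors $(\langle d_j,U_l*d_k\rangle)_{l=1}^P$ with $\epsilon_j\ne\epsilon_k$ span $\mathbb R^P$. Thus $P$ suitable pairs of modes fix all the couplings through Eq. (12). For a contact gas, any two distinct modes with nonzero overlap give

$$g=-\frac{F(d_j/n,\,d_k/n)}{2\langle d_j,d_k\rangle}. \tag{15}$$

One can also avoid finding the modes. Each pair of test weights turns Eq. (10) into one linear equation for $\mathbf g=(g_1,\dots,g_P)$. By Result 2, some $P$ pairs give a system $\Lambda\mathbf g=\mathbf y$ with $\Lambda$ invertible. Its entries are differences of covariances of weighted cells. We treat $n$ as known.

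**Result 4.** *Suppose each entry of $\Lambda$ and $\mathbf y$ is measured to within $\eta$, with $P\eta\|\Lambda^{-1}\|\le\frac12$. The estimated couplings $\mathbf g'$ then obey*

$$|\mathbf g'-\mathbf g|\le2\|\Lambda^{-1}\|\,\eta\,(\sqrt P+P|\mathbf g|). \tag{16}$$

*The energies $\epsilon_j'$ computed from $n$ and the estimated interaction $U'$ obey, for all $j$ simultaneously,*

$$\left|\frac{\epsilon_j'^2}{\epsilon_j^2}-1\right|\le\frac{2\|n\|_\infty}{\lambda_0}\,\|\tilde U'-\tilde U\|_\infty. \tag{17}$$

For Eq. (16), write

$$(\Lambda+\delta\Lambda)(\mathbf g'-\mathbf g)=\delta\mathbf y-\delta\Lambda\,\mathbf g,$$

and use $\|\delta\Lambda\|\le P\eta$ and $|\delta\mathbf y|\le\sqrt P\,\eta$. For Eq. (17), call its right side $\zeta$. The operator $L$ is fixed by $n$, and

$$\pm(M'-M)\le\zeta\lambda_0\le\zeta M .$$

Conjugating by $L^{1/2}$ and applying the min-max principle gives the bound.

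The weights entering $\Lambda$ and $\mathbf y$ have square-integrable derivatives of all orders, and

$$|C(w,w')|\le\|\Gamma\|\,\|n\|_\infty\|w\|_2\|w'\|_2 .$$

Discarding their components above $k_c$ therefore contributes an error to $\eta$ that falls faster than any power of $k_c$. For $d=3$, measuring the filtered covariances directly requires views from all directions. If the fourth moments are finite, using $J$ independent images of a given view adds a statistical error of order $J^{-1/2}$. The conditioning $\|\Lambda^{-1}\|$ depends on the system and can be estimated from the same data.

### E. Inversion in the local density approximation

The local density approximation (LDA) shows where the information resides. The calculation below is exact within that approximation. We do not estimate the error of the LDA, and Results 1–4 do not depend on it.

Take a quasi-2D gas whose occupation is an unknown non-increasing function of energy. Apply Eq. (6) at each local density $n$, with $\tilde U$ independent of $n$. Then $S/\epsilon_0=\nu(\epsilon)/\epsilon$, so the contours of the measured $S/\epsilon_0$ in the $(\mathbf k,n)$ plane are contours of constant energy.

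Choose two contours $n_1(\mathbf k)$ and $n_2(\mathbf k)$, with unknown energies $\epsilon_1\ne\epsilon_2$, in a range where $\tilde U\ne0$. They satisfy $2n_i\epsilon_0\tilde U=\epsilon_i^2-\epsilon_0^2$. Eliminating $\tilde U$ and writing $\xi=n_1/n_2$ gives

$$(1-\xi)\,\epsilon_0^2=\epsilon_1^2-\xi\,\epsilon_2^2. \tag{18}$$

The ratio $\xi=(\epsilon_1^2-\epsilon_0^2)/(\epsilon_2^2-\epsilon_0^2)$ varies with $k$. A plot of the left side of Eq. (18) against $\xi$ is therefore a straight line, with intercept $\epsilon_1^2$ and slope $-\epsilon_2^2$. The interaction along the contour is then

$$\tilde U=\frac{\epsilon_1^2-\epsilon_0^2}{2\epsilon_0n_1}.$$

This uses only resolved wavevectors in the bulk of the cloud. It requires a range of densities, which is what the uniform gas lacks.

## IV. Conclusions and outlook

We have shown that cell fluctuations in a trapped BEC determine its Bogoliubov Hamiltonian and quasiparticle occupations. The selection by angular momentum in Ref. [4] is thereby sharpened to the selection of individual modes, with no need for cylindrical symmetry. The energies of those modes follow without a temperature, an assumption of equilibrium, a model of the interaction or a calibrated atom number. In particular, a soft roton can be distinguished from a highly occupied stiff mode.

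The results hold at Bogoliubov order, for condensates without flow. They do not cover beyond-mean-field terms, which matter close to the roton instability. The proof of rigidity uses the far tail of the cloud and gives no uniform bound on $\|\Lambda^{-1}\|$, although for a finite family of interactions only finitely many modes are needed. We have not tested the reconstruction on simulated or measured images. Evaluating its conditioning for realistic dipolar parameters is the natural next step.

## Appendix: Proof of rigidity

We convert the hypothesis into an identity for compactly supported test functions, move these functions far from the trap center, and obtain a differential equation for $\tilde G$ that has no nonzero bounded solution.

### 1. Tail of the condensate

The first estimate is a standard one of Agmon type [17]. Let $V_{\rm eff}=V+U*n-\mu$. Homogeneity gives $|\nabla\Phi|\ge s\Phi/|\mathbf x|\to\infty$ and $\nabla^2\Phi=o(|\nabla\Phi|^2)$. Hence, for $c>0$,

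$$Le^{-c\Phi}=\tfrac12|\nabla\Phi|^2\,[1-c^2+o(1)]\,e^{-c\Phi}.$$

Outside a large ball $V_{\rm eff}>0$, and $e^{-c\Phi}$ is a supersolution for $c<1$ and a subsolution for $c>1$. For each $0<\delta<1$, the maximum principle then bounds $\psi_0$ between positive multiples of $e^{-(1+\delta)\Phi}$ and $e^{-(1-\delta)\Phi}$. This proves the decay used in the main text. It also shows that

$$\Phi_R(\mathbf y)\equiv-R^{-s}\ln\psi_0(R\mathbf y)\to\Phi(\mathbf y)\qquad(R\to\infty),$$

locally uniformly for $\mathbf y\ne0$.

In these variables Eq. (2) reads

$$|\nabla\Phi_R|^2=2R^{2-2s}V_{\rm eff}(R\mathbf y)+R^{-s}\nabla^2\Phi_R .$$

Let $\chi\ge0$ be smooth, with compact support that excludes the origin. Integrating by parts shows that $\int\chi|\nabla\Phi_R|^2$ and $\int\chi\nabla\Phi_R\cdot\nabla\Phi$ both tend to $\int\chi|\nabla\Phi|^2$. With $\mathbf b=-\nabla\ln\psi_0$, it follows that

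$$R^{1-s}\,\mathbf b(R\mathbf y)=\nabla\Phi_R\to\nabla\Phi\quad\text{in }L^2_{\rm loc}(\mathbb R^d\setminus\{0\}). \tag{A1}$$

### 2. Commutation identity

We abbreviate convolutions as $Gp$ and $Up$. Let $p,q\in C_c^\infty$ be real with zero integral, and set $\varphi=p/\psi_0$ and $\varphi'=q/\psi_0$. Both lie in $\mathcal H$.

The function $Up$ is bounded together with all its derivatives, and $\nabla\psi_0\in L^2$. Hence $X\varphi=\psi_0\,Up$ lies in the domain of $L$, and $LM\varphi=L(L+2X)\varphi$ is an element of $\mathcal H$. By Eq. (3),

$$\langle h_j,LM\varphi\rangle=\epsilon_j^2\langle h_j,\varphi\rangle .$$

By hypothesis, $(\epsilon_j^2-\epsilon_k^2)\langle f_j,Yf_k\rangle=0$, where $Y=\psi_0G\psi_0$ is bounded. Expanding $\varphi$, $\varphi'$, $LM\varphi$ and $LM\varphi'$ in the $f_j$ therefore gives

$$\langle LM\varphi,Y\varphi'\rangle=\langle Y\varphi,LM\varphi'\rangle .$$

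Using $L\psi_0w=\psi_0\mathcal Lw$, this becomes

$$\langle p,\mathcal L^2Gq\rangle-\langle q,\mathcal L^2Gp\rangle=\int n\,[\nabla Uq\cdot\nabla Gp-\nabla Up\cdot\nabla Gq]. \tag{A2}$$

The right side is bounded in magnitude by

$$2\|n\|_\infty\|\tilde U\|_\infty\|\tilde G\|_\infty\|\nabla p\|_2\|\nabla q\|_2 .$$

This bound is unchanged when $p$ and $q$ are translated.

### 3. Averaging over distant translations

We have $\mathcal L=-\frac12\nabla^2+\mathbf b\cdot\nabla$, where $\mathbf b$ is a gradient. With repeated indices summed,

$$\mathcal L^2=\tfrac14\nabla^4-\mathbf b\cdot\nabla\nabla^2-(\partial_ib_j)\partial_i\partial_j-\tfrac12(\nabla^2\mathbf b)\cdot\nabla+b_ib_j\partial_i\partial_j+\tfrac12(\nabla|\mathbf b|^2)\cdot\nabla. \tag{A3}$$

Translate both $p$ and $q$ by $R\mathbf y$, and average Eq. (A2) over $\mathbf y$ with a weight $\chi$ as above, normalized to $\int\chi=1$. The right side remains $O(1)$. Because $G$ commutes with translations, the effect on the left side is to replace each coefficient $c(\mathbf x)$ in Eq. (A3) by

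$$\bar c(\mathbf x)=\int\chi(\mathbf y-\mathbf x/R)\,c(R\mathbf y)\,d\mathbf y .$$

Derivatives of $\bar c$ act on $\chi$, and each brings a factor $R^{-1}$.

Write $\boldsymbol\beta=\nabla\Phi$ and $\{c\}=\int\chi c$. Equation (A1) gives, uniformly on the supports of $p$ and $q$,

$$\begin{aligned}
\bar{\mathbf b}&=R^{s-1}\big(\{\boldsymbol\beta\}+o(1)\big),\qquad \overline{\partial_ib_j}=O(R^{s-2}),\qquad\overline{\nabla^2\mathbf b}=O(R^{s-3}),\\
\overline{b_ib_j}(\mathbf x)&=\overline{b_ib_j}(0)+R^{2s-3}\big(x_l\{\partial_l(\beta_i\beta_j)\}+o(1)\big),\\
\overline{\partial_i|\mathbf b|^2}&=R^{2s-3}\big(\{\partial_i|\boldsymbol\beta|^2\}+o(1)\big).
\end{aligned}$$

The operators $\frac14\nabla^4$ and $\overline{b_ib_j}(0)\partial_i\partial_j$ are symmetric and commute with $G$. They cancel exactly between the two terms on the left of Eq. (A2). What remains is

$$R^{s-1}[I_1+o(1)]+R^{2s-3}[I_2+o(1)]=O(1), \tag{A4}$$

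where

$$\begin{aligned}
I_1&=-2\langle p,\{\boldsymbol\beta\}\cdot\nabla\nabla^2Gq\rangle,\qquad I_2=\langle p,\mathcal TGq\rangle-\langle q,\mathcal TGp\rangle,\\
\mathcal T&=x_l\{\partial_l(\beta_i\beta_j)\}\partial_i\partial_j+\tfrac12\{\partial_i|\boldsymbol\beta|^2\}\partial_i .
\end{aligned}$$

Since $s>1$, the larger power of $R$ in Eq. (A4) diverges. Dividing by it and letting $R\to\infty$ gives

$$\sigma_1I_1+\sigma_2I_2=0,\qquad(\sigma_1,\sigma_2)=\begin{cases}(1,0),&s<2,\\(1,1),&s=2,\\(0,1),&s>2.\end{cases} \tag{A5}$$

### 4. The limiting equation

Equation (A5) holds for every $\chi$. We let $\chi$ concentrate at a point $\mathbf y_0$ where $\Phi$ attains its minimum on the unit sphere. Let $\mathbf a$ and $A$ be the gradient and Hessian of $\Phi$ at $\mathbf y_0$.

The function $\Phi(\mathbf y)-\Phi(\mathbf y_0)|\mathbf y|^s$ is nonnegative and vanishes at $\mathbf y_0$. Hence

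$$\mathbf a=s\Phi(\mathbf y_0)\,\mathbf y_0\ne0,\qquad A\ge s\Phi(\mathbf y_0)\,[1+(s-2)\mathbf y_0\mathbf y_0^{\mathsf T}]>0 .$$

Euler's relation $A\mathbf y_0=(s-1)\mathbf a$ shows that $\mathbf a$ is an eigenvector of $A$.

Put $D=\mathbf a\cdot\nabla$ and $B=(A\mathbf x)\cdot\nabla$. In the limit,

$$\mathcal T=2BD+(A\mathbf a)\cdot\nabla=BD+DB,\qquad\mathcal T^\dagger=\mathcal T+2(\mathrm{tr}A)D .$$

Since $D$ commutes with $G$ and with $[B,G]$, we obtain

$$I_1=-2\langle p,D\nabla^2Gq\rangle,\qquad I_2=2\big\langle p,D\big([B,G]-(\mathrm{tr}A)G\big)q\big\rangle .$$

In Fourier space $[B,G]$ is multiplication by the distribution $-(A\mathbf k)\cdot\nabla_{\mathbf k}\tilde G$. We may take $p$ and $q$ to be Laplacians of arbitrary test functions, which have zero integral. Equation (A5) then gives

$$k^4(\mathbf a\cdot\mathbf k)\Big[\sigma_2\big((A\mathbf k)\cdot\nabla_{\mathbf k}+\mathrm{tr}A\big)\tilde G-\sigma_1k^2\tilde G\Big]=0 \tag{A6}$$

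in the sense of distributions. The square bracket therefore vanishes in the two open half-spaces $\pm\,\mathbf a\cdot\mathbf k>0$.

For $s<2$ this says directly that $\tilde G=0$ almost everywhere. For $s\ge2$ it is a linear transport equation. Its flow $\mathbf k\mapsto e^{-tA}\mathbf k$ preserves each half-space, because $\mathbf a$ is an eigenvector of the symmetric matrix $A$. Integrating along the flow gives, for each $t>0$ and almost every $\mathbf k$,

$$\tilde G(e^{-tA}\mathbf k)=\tilde G(\mathbf k)\exp\Big[t\,\mathrm{tr}A-\sigma_1\int_0^t|e^{-\tau A}\mathbf k|^2d\tau\Big]. \tag{A7}$$

As $A>0$, the integral stays bounded while $t\,\mathrm{tr}A\to\infty$. The left side is bounded by $\|\tilde G\|_\infty$. Letting $t\to\infty$ through the integers forces $\tilde G=0$ almost everywhere, which proves rigidity.
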